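\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Let $C\subset\PP^3$ be a reduced, irreducible curve in characteristic zero. The reverse lexicographic generic initial ideal of $C$ is described by integers $\mu_i(k)$, which for large $k$ are the Gruson-Peskine invariants of a general plane section. Cook asserted in 1998 that these integers are connected for every $k$, but complete proofs have been known only under additional hypotheses. We prove the assertion for every such curve. The proof attaches a surface to any failure of connectedness, and then shows, by a dimension count along a pencil of planes, that this surface contains the curve. As a consequence we obtain restrictions on the kernel of multiplication by a general linear form on the Hartshorne-Rao module. We then turn to higher dimension, where we extend a theorem of Alzati and Tortora on integral varieties of codimension two. By contrast, we construct an integral variety of higher codimension whose invariants are not connected.
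\end{abstract}

\title[Connectedness of the invariants of a space curve]{Connectedness of the Generic Initial Ideal of an Integral Curve in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, the ground field $\KK$ is algebraically closed of characteristic zero, and generic initial ideals are taken in the reverse lexicographic order with $x_1>x_2>\cdots$. Let $C\subset\PP^3$ be a curve with saturated ideal $I_C$. The monomial ideal $\gin(I_C)\subset\KK[x_1,\dots,x_4]$ is strongly stable, and its minimal generators do not involve $x_4$. It is therefore determined by its \emph{slices} $G_k=(\gin(I_C):x_3^k)\cap\KK[x_1,x_2]$, $k\ge0$. Each slice has the form
\begin{equation}\label{slice}
G_k=\bigl(x_1^{s_k},\ x_1^{s_k-1}x_2^{\mu_{s_k-1}(k)},\ \dots,\ x_1x_2^{\mu_1(k)},\ x_2^{\mu_0(k)}\bigr),
\end{equation}
where $\mu_0(k)>\dots>\mu_{s_k-1}(k)\ge1$. Here $s_0=s_C$ is the least degree of a surface containing $C$. The integers $\mu_i(k)$ are called the \emph{invariants} of $C$. We say that they are \emph{connected} if, for every $k$,
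\begin{equation}\label{conn}
\mu_i(k)\le\mu_{i+1}(k)+2\ \text{ for } 0\le i\le s_k-2,
\qquad
\mu_{s_k-1}(k)\le2\ \text{ if } s_k<s_0 .
\end{equation}

For $k\gg0$ the slice $G_k$ describes the generic initial ideal of a general plane section $\Gamma$ of $C$. If $C$ is integral, the first condition in \eqref{conn} is then the theorem of Gruson and Peskine \cite{GP} that the numerical character of $\Gamma$ has no gaps. The other slices record information that $\Gamma$ does not see. They depend on the action of two general linear forms on the Hartshorne-Rao module $M(C)=\bigoplus_t H^1(\mathcal I_C(t))$. This finer information is a main tool in bounding the degree of smooth surfaces in $\PP^4$ that are not of general type \cite{BF,Cook96,DS}.

The main assertion of Cook's paper \cite{Cook98} is that the invariants of every reduced, irreducible, nondegenerate curve in $\PP^3$ are connected. The published argument is incomplete, and the later proofs apply only to special cases; see Decker and Schreyer \cite{DS} and Amasaki \cite{Am04}, and also the comparison with Cook's assertions in \cite{Am05}. The strongest result that we know is due to Alzati and Tortora \cite{AT}, who build on Amasaki's method. They prove connectedness for integral varieties $X$ of codimension two under the hypothesis $s_X=s_\Gamma$, where $s_X$ and $s_\Gamma$ are the initial degrees of the ideals of $X$ and of its general plane section. This is a serious restriction. For example, a general rational curve of large degree $\delta$ has $s_C$ close to $\sqrt{6\delta}$ by \cite{Hi}, while $s_\Gamma$ is at most about $\sqrt{2\delta}$.

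Our aim is to prove Cook's assertion with no additional hypothesis. One might try to imitate the proof for $\Gamma$, in which a gap produces a curve through some but not all of the points, contrary to uniform position. There are two obstacles. The ideal that governs $G_k$ is not the ideal of a set of points, and it moves with the general line used to define it. Moreover, a gap may occur in a degree in which $I_C$ is zero, so it does not visibly force any equation of $C$ to factor.

In Section~\ref{sec:prelim} we restate connectedness in terms of gaps in the Hilbert functions of the slices, and we introduce the derivations that express the genericity of the coordinates. In Section~\ref{sec:gap} we deal with the first obstacle, in any number of variables. A gap determines a hypersurface (Proposition~\ref{descent}), and the equation of this hypersurface divides the relevant forms on a general plane (Proposition~\ref{divides}). The plan of extracting a common factor and lifting it is Cook's, but we do not use any result of \cite{Cook98}. Differentiation with respect to a general hyperplane is a standard device in this subject (see \cite{Green}), and Proposition~\ref{descent} is an algebraic version of the descent step in the Grauert-M\"ulich theorem.

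In Section~\ref{sec:curves} we remove the second obstacle. The key result is Proposition~\ref{pencil}, an inequality obtained by letting the general plane move in a pencil. It shows that, for an arbitrary curve, the surface determined by a gap contains a component; see Theorem~\ref{component}. Cook's assertion follows in full; see Theorem~\ref{main}. We interpret the result in terms of $M(C)$ in Corollary~\ref{rao}.

In Section~\ref{sec:higher} we consider higher dimension. For integral varieties of codimension two we weaken the hypothesis of \cite{AT} to $s_X\le\operatorname{reg}(I_\Gamma)+2$; see Theorem~\ref{codim2}. We do not know whether it can be dropped. In higher codimension connectedness is false, as we show in Example~\ref{counter}.

\section{Slices, gaps and generic coordinates}\label{sec:prelim}

Let $R=\KK[X_1,\dots,X_n]$ with $n\ge4$, and let $I\subset R$ be a nonzero proper homogeneous ideal of initial degree $s$. We write $[M]_t$ for the degree $t$ component of a graded module $M$. For $\alpha=(\alpha_3,\dots,\alpha_n)\in\mathbb N^{n-2}$ put $x^\alpha=x_3^{\alpha_3}\cdots x_n^{\alpha_n}$. The \emph{slice at level $\alpha$} is
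\[
G_\alpha=(\gin(I):x^\alpha)\cap\KK[x_1,x_2],
\]
and we denote the Hilbert function of $\KK[x_1,x_2]/G_\alpha$ by $h_\alpha$.

If $I$ has height at least two, then $G_\alpha$ contains $x_1^s$ and a power of $x_2$. So it is the unit ideal or has the form \eqref{slice}, with invariants $s_\alpha\le s$ and $\mu_i(\alpha)$. We say that the invariants of $I$ are connected if \eqref{conn} holds for every proper slice. If $n=4$ and $I$ is saturated, then $G_{(k,m)}$ does not depend on $m$, and we recover the slices $G_k$ of the introduction.

\begin{definition}
The slice $G_\alpha$ has a \emph{gap of value $c$ in degree $t$} if
\[
h_\alpha(t)=h_\alpha(t+1)=c\qquad\text{and}\qquad 0<c\le t .
\]
\end{definition}

\begin{lemma}\label{gaps}
Assume that $I$ has height at least two. Then every gap has value at most $s$. If every gap of every slice has value $s$, then the invariants of $I$ are connected.
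\end{lemma}

\begin{proof}
Put $e_i=i+\mu_i(\alpha)$, so that $e_0\ge\dots\ge e_{s_\alpha-1}\ge s_\alpha$. For $t\ge s_\alpha-1$ we have
\[
h_\alpha(t)=\#\{i \mid e_i>t\}\le s_\alpha\le s .
\]
This gives the first claim. If $\mu_i(\alpha)\ge\mu_{i+1}(\alpha)+3$ for some $i\le s_\alpha-2$, then $e_i\ge e_{i+1}+2$, so there is a gap of value $i+1<s$ in degree $e_{i+1}$. If $\mu_{s_\alpha-1}(\alpha)\ge3$, there is a gap of value $s_\alpha$ in degree $s_\alpha$.
\end{proof}

We will need to differentiate with respect to the choice of coordinates, so we make this choice literally generic. Let $g=(g_{mj})$ be an $n\times n$ matrix of indeterminates. Put $\LL=\KK(g_{mj})$ and $S=\LL[x_1,\dots,x_n]$, and regard $R$ as a subring of $S$ by
\[
X_m=g_{m1}x_1+\dots+g_{mn}x_n .
\]
Then $S=\LL\otimes_\KK R$, and the initial ideal of $\fa=IS$ is generated by $\gin(I)$; see \cite[\S15.9]{Eisenbud}. A nonzerodivisor on $R/I$ remains a nonzerodivisor on $S/\fa$. If $I$ is saturated, then the generic linear form $x_n$ is a nonzerodivisor on $S/\fa$. From now on, dimensions of subquotients of $S$ are taken over $\LL$. We write
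\[
(x,y,z)=(x_1,x_2,x_3),\qquad P=\LL[x,y],\qquad Q=\LL[x,y,z].
\]
These are the coordinate rings of the generic line and the generic plane.

For exponent vectors of the same length, write $\alpha'\prec\alpha$ if the last nonzero entry of $\alpha-\alpha'$ is positive. Expand $f\in S$ as $\sum_\alpha x^\alpha f_\alpha$ with $f_\alpha\in P$, and define a homogeneous ideal of $P$ by
\[
W_\alpha=\{f_\alpha \mid f\in\fa,\ f_{\alpha'}=0\text{ for all }\alpha'\prec\alpha\}.
\]
By the definition of the reverse lexicographic order, the initial ideal of $W_\alpha$ is generated by $G_\alpha$. Hence $P/W_\alpha$ has Hilbert function $h_\alpha$. In the same way, expanding in $x_4,\dots,x_n$ with coefficients in $Q$, we obtain a homogeneous ideal $J_\beta\subset Q$ for each $\beta=(\beta_4,\dots,\beta_n)$. For any homogeneous ideal $J\subset Q$ put
\[
J^{(l)}=(J:z^l)|_{z=0}\subset P .
\]
With this notation $W_{(k,\beta)}=J_\beta^{(k)}$.

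Let $\partial_{mj}=\partial/\partial g_{mj}$ act on the coefficients of elements of $S$. We consider the $\KK$-derivations
\begin{equation}\label{derivations}
D_{ij}=x_j\frac{\partial}{\partial x_i}-\sum_{m=1}^n g_{mi}\,\partial_{mj},
\qquad
E_{mj}=x_1\partial_{mj}-x_j\partial_{m1}\quad(j\ge2).
\end{equation}
The derivation $D_{ij}$ preserves degrees, sends $x_i$ to $x_j$, and kills the other variables. The derivation $E_{mj}$ raises degrees by one and kills all the variables.

\begin{lemma}\label{stable}\leavevmode
\begin{itemize}
\item[(i)] The derivations \eqref{derivations} vanish on $R$ and map $\fa$ into itself. Each $J_\beta$ is stable under $D_{31}$ and $D_{32}$.
\item[(ii)] If a homogeneous ideal $J\subset Q$ is stable under $D_{31}$ and $D_{32}$, then
\[
J^{(l)}\subset J^{(l+1)}\qquad\text{and}\qquad (x,y)\,J^{(l+1)}\subset J^{(l)}\qquad\text{for all } l\ge0.
\]
\end{itemize}
\end{lemma}

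\begin{proof}
A direct computation shows that the derivations kill $X_1,\dots,X_n$. Since $\fa$ is generated by elements of $R$, they preserve $\fa$. Both $D_{31}$ and $D_{32}$ preserve $Q$ and kill $x_4,\dots,x_n$, so they preserve $J_\beta$. This proves (i). The first inclusion in (ii) is clear. The second follows from
\[
D_{3j}(z^{l+1}u)=z^l\bigl((l+1)x_ju+zD_{3j}u\bigr),\qquad j=1,2.\qedhere
\]
\end{proof}

\section{The hypersurface determined by a gap}\label{sec:gap}

In this section we assume that the slice at level $\alpha=(k,\beta)$ has a gap of value $c$ in degree $t$. We put
\[
W=W_\alpha,\qquad J=J_\beta,\qquad a=t-c\ge0,\qquad d=t+k,\qquad e=d-c=a+k .
\]

\subsection{A common factor on the generic line}

The first step is well known.

\begin{lemma}\label{factor}
There is a form $\gamma\in[P]_c$ such that $[W]_t=\gamma[P]_a$ and $[W]_{t+1}=\gamma[P]_{a+1}$.
\end{lemma}

\begin{proof}
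We have $\dim[W]_t=a+1$ and $\dim[W]_{t+1}=a+2$. Write $[W]_t=\gamma V$, where $V\subset[P]_b$ has no common factor. The kernel of $V\otimes\mathcal O_{\PP^1}\to\mathcal O_{\PP^1}(b)$ is $\bigoplus_{i=1}^a\mathcal O_{\PP^1}(-b_i)$, with $b_i\ge1$ and $\sum b_i=b$. Hence
\[
a+2\ \ge\ \dim[P]_1V\ =\ 2(a+1)-\#\{i\mid b_i=1\}.
\]
So all $b_i$ equal $1$. Thus $b=a$ and $V=[P]_a$, and the lemma follows.
\end{proof}

In principle $\gamma$ could depend on the whole generic flag. We now show that it is cut out by a fixed hypersurface.

\begin{proposition}\label{descent}
There is a form $\Phi\in[R]_c$ whose restriction to $x_3=\dots=x_n=0$ is $\gamma$, up to a factor in $\LL^*$. In particular, $x$ does not divide $\gamma$.
\end{proposition}

\begin{proof}
Scale $\gamma$ so that its coefficients lie in $\KK[g]$ and have no common factor. Consider the following derivations of $P$:
\begin{equation}\label{thetas}
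\theta_{m2}=x\partial_{m2}-y\partial_{m1},\qquad \theta_{mj}=x\partial_{mj}\ \ (j\ge3),\qquad D_{11},\ D_{21},\ D_{12}.
\end{equation}
The derivations $E_{mj}$, $D_{11}$, $D_{21}$, $D_{12}$ of $S$ kill $x_3,\dots,x_n$, and on $P$ they agree with \eqref{thetas} modulo $(x_3,\dots,x_n)$. Multiplying a monomial by one of $x_3,\dots,x_n$ increases its level for $\prec$. So Lemma~\ref{stable}(i) shows that each derivation $\theta$ in \eqref{thetas} maps $W$ into itself.

Since $\theta$ raises degrees by at most one, Lemma~\ref{factor} gives $\theta(\gamma u)\in(\gamma)$ for all $u\in[P]_a$. Taking $u$ coprime to $\gamma$, we find that $\gamma$ divides $\theta\gamma$ in $P$. By Gauss's lemma it does so in $\KK[g,x,y]$.

Let $Y_m=g_{m1}x+g_{m2}y$ be the restriction of $X_m$ to the generic line. Then $\KK[g,x^{\pm1},y]=B[x^{-1}]$, where $B$ is the polynomial ring over $\KK$ in the variables
\[
Y_1,\dots,Y_n,\qquad g_{mj}\ \ (1\le m\le n,\ j\ge2),\qquad x,\quad y .
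\]
All the derivations \eqref{thetas} kill $Y_1,\dots,Y_n$. It follows that, in these new variables,
\[
x^{-1}\theta_{mj}=\frac{\partial}{\partial g_{mj}},\qquad x^{-1}D_{11}=\frac{\partial}{\partial x},\qquad x^{-1}D_{21}=\frac{\partial}{\partial y}.
\]
Write $\gamma=x^\nu\gamma_0$, with $\nu\in\mathbb Z$ and $\gamma_0\in B$ not divisible by $x$. Then $\gamma_0$ divides each of these partial derivatives of $\gamma_0$ in $B[x^{-1}]$, and hence in $B$. For degree reasons the derivatives vanish. Thus $\gamma_0=\Phi(Y_1,\dots,Y_n)$ for a polynomial $\Phi$ over $\KK$, which is homogeneous because $\gamma$ is.

Finally, $D_{12}\gamma=\nu(y/x)\gamma$ lies in $\gamma P$, so $\nu=0$. Hence $\gamma=\Phi(Y_1,\dots,Y_n)$ and $\deg\Phi=c$. The coefficient of $y^c$ in $\gamma$ is $\Phi(g_{12},\dots,g_{n2})\ne0$.
\end{proof}

\subsection{A common factor on the generic plane}

Let $\varphi\in Q$ be the restriction of $\Phi$ to $x_4=\dots=x_n=0$. We may assume that $\varphi|_{z=0}=\gamma$. Note that $D_{31}\varphi=D_{32}\varphi=0$ by Lemma~\ref{stable}(i).

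\begin{proposition}\label{divides}
Every element of $[J]_d$ that is divisible by $z^k$ is divisible by $\varphi$.
\end{proposition}

\begin{proof}
We first observe that
\begin{equation}\label{same}
[J^{(k+1)}]_t=[J^{(k)}]_t .
\end{equation}
Indeed, $x[J^{(k+1)}]_t\subset[W]_{t+1}\subset(\gamma)$ by Lemma~\ref{stable}(ii), and $x$ is coprime to $\gamma$. So $[J^{(k+1)}]_t\subset\gamma[P]_a=[J^{(k)}]_t$. The other inclusion always holds.

For a form $f\in Q$, let $\ord f$ be the largest $m$ such that $f\in(\varphi,z^m)$, with $\ord f=\infty$ if $f\in(\varphi)$. Put $D=D_{31}$. Suppose that $0<m=\ord f<\infty$, and write $f\equiv z^mu\pmod\varphi$ with $u\notin(\varphi,z)$. Since $D\varphi=0$, we have
\[
Df\equiv z^{m-1}(mxu+zDu),\qquad zDf-kxf\equiv z^m\bigl((m-k)xu+zDu\bigr)\pmod\varphi .
\]
Now $z$ is a nonzerodivisor on $Q/(\varphi)$, and $x$ is a nonzerodivisor on $Q/(\varphi,z)=P/(\gamma)$. Therefore
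\begin{equation}\label{orders}
\ord(Df)=m-1,\qquad\text{and}\qquad \ord(zDf-kxf)=m\ \text{ if } m\ne k .
\end{equation}

Assume that the proposition is false. Choose $f=z^kv\in[J]_d\cap(z^k)$ of least order $m<\infty$. Since $v|_{z=0}\in[W]_t\subset(\gamma)$, we have $m>k$. The form $zDf-kxf=z^{k+1}Dv$ lies in $[J]_{d+1}\cap(z^{k+1})$, and it has order $m$ by \eqref{orders}. So the least order $m'$ of an element of $[J]_{d+1}\cap(z^{k+1})$ satisfies $0<m'\le m$.

Let $f'$ be an element of this space of order $m'$. By \eqref{same} there is $f_1\in[J]_d\cap(z^k)$ such that $f_2=f'-zf_1$ is divisible by $z^{k+2}$. As $\ord(zf_1)\ge m+1>m'$, we get $\ord f_2=m'$. But then $Df_2$ lies in $[J]_{d+1}\cap(z^{k+1})$ and has order $m'-1$ by \eqref{orders}. This contradicts the choice of $m'$.
\end{proof}

The next result collects what we will use.

\begin{corollary}\label{conseq}
Put $J'=J:\varphi$. Then:
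\begin{itemize}
\item[(i)] $[J'^{(k)}]_a=[P]_a$;
\item[(ii)] $\dim[J']_e\ge\binom{k+2}{2}$;
\item[(iii)] $[J]_d\cap(\varphi,z^k)\subset(\varphi)$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition~\ref{divides} gives $[J:z^k]_t=\varphi\,[J':z^k]_a$. Setting $z=0$ and using Lemma~\ref{factor}, we obtain (i).

The derivations $D_{31}$ and $D_{32}$ preserve $J$ and kill $\varphi$, so they preserve $J'$. By (i) and Lemma~\ref{stable}(ii), we have $[J'^{(l)}]_{e-l}=[P]_{e-l}$ for $0\le l\le k$. Hence the map
\begin{equation}\label{onto}
[J']_e\longrightarrow[Q/(z^{k+1})]_e
\end{equation}
is surjective. Since $e\ge k$, its target has dimension $\sum_{l=0}^k(e-l+1)\ge\binom{k+2}{2}$. This proves (ii).

For (iii), let $f=\varphi r+z^ku\in[J]_d$, with $r$ and $u$ homogeneous. By \eqref{onto} there is $r'\in[J']_e$ with $r'\equiv r\pmod{z^k}$. Then $f-\varphi r'$ lies in $[J]_d\cap(z^k)$, so it is divisible by $\varphi$ by Proposition~\ref{divides}.
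\end{proof}

\section{Curves in $\PP^3$}\label{sec:curves}

In this section $n=4$ and $I$ is saturated. We write $w=x_4$ and $J=\fa|_{w=0}\subset Q$. Since $w$ is a nonzerodivisor on $S/\fa$, we have $J_\beta=J$ for every $\beta$.

\subsection{A dimension count along a pencil of planes}

The following proposition does not assume the existence of a gap. It says that parts (ii) and (iii) of Corollary~\ref{conseq} are incompatible when $\Phi$ is a nonzerodivisor.

\begin{proposition}\label{pencil}
Let $\Phi\in R$ be a form of degree $c\ge1$ that is a nonzerodivisor on $R/I$, and put $\varphi=\Phi|_{w=0}$. Let $e,k\ge0$ be integers and let $d=e+c$. If $[J]_d\cap(\varphi,z^k)\subset(\varphi)$, then
\[
\dim[J:\varphi]_e\le\binom k2 .
\]
\end{proposition}

\begin{proof}
Put $\rho=\dim[J:\varphi]_e$ and $T=S/(\Phi)$, and let $\fb\subset T$ be the image of $\fa$. We will construct a subspace $\Sigma\subset[T]_{d-1}$ such that
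\[
c\rho\ \le\ \dim\Sigma\ \le\ c\binom k2 .
\]

Let $\nabla=D_{43}$. This derivation moves the plane $w=0$ in the pencil spanned by $w$ and $z$: we have $\nabla w=z$ and $\nabla z=0$. By Lemma~\ref{stable}(i) it acts on $T$ and on $T/\fb$. Let
\[
V_0=\{v\in[T/\fb]_{d-1}\mid wv=0\},
\]
and let $V$ be the $\LL$-span of the elements $\nabla^iv$ with $v\in V_0$ and $i\ge0$. Then $V$ is stable under $\nabla$. Applying $\nabla^{i+1}$ to the equation $wv=0$ gives
\[
w\,\nabla^{i+1}v+(i+1)\,z\,\nabla^iv=0 .
\]
Hence $zV\subset wV$. We define $\Sigma$ to be the preimage of $V$ in $[T]_{d-1}$. It is stable under $\nabla$, and
\begin{equation}\label{zSigma}
z\Sigma\subset w\Sigma+[\fb]_d .
\end{equation}

\medskip\noindent{\bf Step 1}: $\dim\Sigma\ge c\rho$.

From $zV\subset wV$ we get $z^iV\subset w^iV$ for all $i\ge0$. So $z^iV_0$ is contained in the kernel of the surjection $\times w\colon w^iV\to w^{i+1}V$. It follows that
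\begin{equation}\label{lowerV}
\dim V\ \ge\ \sum_{i=0}^{c-1}\bigl(\dim w^iV-\dim w^{i+1}V\bigr)\ \ge\ \sum_{i=0}^{c-1}\dim z^iV_0 .
\end{equation}

If $u\in J:\varphi$, there is $q\in S$ with $\Phi u+wq\in\fa$. Since $w$ is a nonzerodivisor on $S/\fa$, the class $\psi(u)$ of $q$ in $T/\fb$ is well defined. The map $\psi$ is $Q$-linear of degree $c-1$, and its image is killed by $w$.

We claim that $\ker\psi\subset J$. Indeed, if $q\equiv\Phi r\pmod\fa$, then $\Phi(u+wr)\in\fa$. Since $\Phi$ is a nonzerodivisor on $S/\fa$, we get $u+wr\in\fa$, and so $u\in J$.

Now $z^iV_0$ contains $\psi(z^i[J:\varphi]_e)$, and the space $z^i[J:\varphi]_e$ has dimension $\rho$. Therefore
\begin{equation}\label{lowerV0}
\dim z^iV_0\ \ge\ \rho-\dim[J]_{e+i}.
\end{equation}
On the other hand, $\fa\cap(\Phi)=\Phi\fa$ and $\fa\cap(w)=w\fa$. Hence
\begin{equation}\label{dimb}
\dim[\fb]_{d-1}=\dim[\fa]_{e+c-1}-\dim[\fa]_{e-1}=\sum_{i=0}^{c-1}\dim[J]_{e+i}.
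\end{equation}
Combining \eqref{lowerV}, \eqref{lowerV0} and \eqref{dimb}, we obtain $\dim\Sigma=\dim V+\dim[\fb]_{d-1}\ge c\rho$.

\medskip\noindent{\bf Step 2}: $\dim\Sigma\le c\binom k2$.

Let $A=T/wT=Q/(\varphi)$. The restriction of $\Phi$ to the generic line is not zero. So $w$ is a nonzerodivisor on $T$, $z$ is a nonzerodivisor on $A$, and every graded component of $A/zA$ has dimension at most $c$. Let $U\subset[A]_d$ be the image of $[\fb]_d$, which is also the image of $[J]_d$. Our hypothesis says that $U\cap z^kA=0$.

For $i\ge0$, let $\Sigma_i\subset[A]_{d-1-i}$ be the image of $\{\sigma\in[T]_{d-1-i}\mid w^i\sigma\in\Sigma\}$. Then $\dim\Sigma=\sum_i\dim\Sigma_i$. Reducing \eqref{zSigma} modulo $w$ gives $z\Sigma_0\subset U$. If $i\ge1$ and $w^i\sigma\in\Sigma$, then
\[
\nabla(w^i\sigma)=w^{i-1}(iz\sigma+w\nabla\sigma)
\]
also lies in $\Sigma$, so $z\Sigma_i\subset\Sigma_{i-1}$. Consequently
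\[
z^{i+1}\Sigma_i\subset U\cap z^{i+1}A\qquad\text{for all } i\ge0.
\]
If $i\ge k-1$, this forces $\Sigma_i=0$. If $i<k-1$, it shows that $\Sigma_i$ embeds in $[z^{i+1}A/z^kA]_d$, which has dimension at most $c(k-1-i)$. Summing over $i$ completes the proof.
\end{proof}

\begin{example}
The bound is attained. Let $I=(F)$ with $\deg F=e-j$ and $j\ge0$, and let $\Phi$ be a linear form that does not divide $F$. Then $J:\varphi=J$ has dimension $\binom{j+2}2$ in degree $e$. The image of $[J]_{e+1}$ on the line $\varphi=0$ consists of the products of $F$ with binary forms of degree $j+1$. Since $F$ does not vanish at the point $\varphi=z=w=0$, the hypothesis holds with $k=j+2$.
\end{example}

\subsection{Connectedness of the invariants}

We can now describe what a gap means for an arbitrary curve.

\begin{theorem}\label{component}
Let $I\subset\KK[X_1,\dots,X_4]$ be a saturated homogeneous ideal. If some slice of $\gin(I)$ has a gap of value $c$, then some associated prime of $I$ contains a nonzero form of degree $c$. In particular, if $I$ defines a locally Cohen-Macaulay curve, then a surface of degree $c$ contains an irreducible component of its support.
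\end{theorem}

\begin{proof}
Suppose the gap occurs in $G_k$, and let $\Phi$ be the form given by Proposition~\ref{descent}. If $\Phi$ were a nonzerodivisor on $R/I$, then Corollary~\ref{conseq}(ii), (iii) and Proposition~\ref{pencil} would give
\[
\binom{k+2}2\ \le\ \dim[J:\varphi]_e\ \le\ \binom k2 ,
\]
which is impossible. So $\Phi$ lies in an associated prime of $I$.
\end{proof}

Our main result is an immediate consequence.

\begin{theorem}\label{main}
Let $C\subset\PP^3$ be a reduced, irreducible curve. Then the invariants of $C$ are connected. That is, for every $k\ge0$,
\[
\mu_{i+1}(k)+1\le\mu_i(k)\le\mu_{i+1}(k)+2\qquad\text{for } 0\le i\le s_k-2,
\]
and $\mu_{s_k-1}(k)\le2$ whenever $s_k<s_0$.
\end{theorem}

\begin{proof}
Suppose that a slice has a gap of value $c$. Since $I_C$ is prime, Theorem~\ref{component} shows that $I_C$ contains a nonzero form of degree $c$. Hence $c\ge s_C$, and Lemma~\ref{gaps} gives $c=s_C$. The upper bounds now follow from Lemma~\ref{gaps}. The lower bound holds for every strongly stable ideal.
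\end{proof}

By a theorem of Rao \cite{Rao}, every graded module of finite length is, up to shift, the Hartshorne-Rao module of a smooth irreducible curve. Thus $M(C)$ alone is subject to no restriction. Theorem~\ref{main} does restrict it in relation to the plane section.

\begin{corollary}\label{rao}
Let $C\subset\PP^3$ be a reduced, irreducible curve, let $L_1,L_2$ be general linear forms, and let $\Gamma$ be the section of $C$ by $L_1=0$, with Hilbert function $h_\Gamma$. Let $N$ be the graded module with
\[
[N]_t=\ker\bigl(\times L_1\colon[M(C)]_{t-1}\to[M(C)]_t\bigr).
\]
For $k\ge0$ put
\[
H_k(t)=h_\Gamma(t)-h_\Gamma(t-1)+\dim_\KK\,[L_2^kN/L_2^{k+1}N]_{t+k}.
\]
If $0<H_k(t)\le t$ and $H_k(t)<s_C$, then $H_k(t+1)<H_k(t)$.
\end{corollary}

\begin{proof}
Let $\bar R=R/(I_C,L_1)$, and let $A_\Gamma$ be the homogeneous coordinate ring of $\Gamma$. The cohomology of the restriction sequence for $\mathcal I_C$ gives an exact sequence
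\[
0\to N\to\bar R\to A_\Gamma\to0 .
\]
It splits over $\KK[L_2]$, because $A_\Gamma$ is a free $\KK[L_2]$-module. Hence $H_k(t)=\dim_\KK[L_2^k\bar R/L_2^{k+1}\bar R]_{t+k}$. Choose general coordinates with $x_4=L_1$ and $x_3=L_2$. Then this dimension is the number of monomials $x_1^ix_2^{t-i}x_3^k$ outside $\gin(I_C)$, so $H_k$ is the Hilbert function of $\KK[x_1,x_2]/G_k$.

If $H_k(t)\le t$, then $t\ge s_k$, so $H_k(t+1)\le H_k(t)$. Equality would be a gap of value less than $s_C$, which was excluded in the proof of Theorem~\ref{main}.
\end{proof}

\section{Varieties of higher dimension}\label{sec:higher}

The results of Section~\ref{sec:gap} hold in any number of variables. On their own they already extend the theorem of Alzati and Tortora \cite{AT}.

\begin{theorem}\label{codim2}
Let $X\subset\PP^{n-1}$, $n\ge4$, be an integral variety of codimension two, and let $\Gamma$ be a general plane section of $X$. If a slice of $\gin(I_X)$ has a gap of value $c<s_X$ in degree $t$, then
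\[
\operatorname{reg}(I_\Gamma)+c\ \le\ t\ \le\ s_X-2 .
\]
In particular, the invariants of $X$ are connected if $s_X\le\operatorname{reg}(I_\Gamma)+2$. This condition holds if $s_X\le s_\Gamma+2$, and also if $\deg X>\binom{s_X-2}{2}$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:gap}. Since $c<s_X$, the form $\Phi$ does not lie in $I_X$.

Suppose that $t+1\ge s_X$. Let $F\in I_X$ be a nonzero form of degree $s_X$; it is irreducible because $I_X$ is prime. As $x^\alpha F\in\fa$, the restriction $F(Y_1,\dots,Y_n)$ of $F$ to the generic line lies in $W$. By Lemma~\ref{factor}, its product with any form of degree $t+1-s_X$ is divisible by $\gamma=\Phi(Y_1,\dots,Y_n)$. So $\gamma$ divides it in $P$, and by Gauss's lemma in $\KK[g,x,y]$. Setting $(x,y)=(1,0)$, we see that $\Phi$ divides $F$. This is impossible, since $0<c<s_X$. Thus $t\le s_X-2$.

For the other inequality we may take $\Gamma$ to be the section by the generic plane $x_4=\dots=x_n=0$, and extend scalars to an algebraic closure of $\LL$. By Bertini's theorem $\Gamma$ is reduced, and at each of its points $X$ is smooth with local parameters $x_n,\dots,x_4$ (after dehomogenizing).

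We claim that $J\subset I_\Gamma$. Let $f\in\fa$ have $f_{\beta'}=0$ for all $\beta'\prec\beta$, and let $p\in\Gamma$. In the local ring of $X$ at $p$ we have $f=0$. Cancel $x_n^{\beta_n}$ from this equation and set $x_n=0$, then cancel $x_{n-1}^{\beta_{n-1}}$ and set $x_{n-1}=0$, and so on down to $x_4$. This is allowed because $x_n,\dots,x_4$ is a regular sequence, and it gives $f_\beta(p)=0$. The claim follows.

The generic line misses $X$, and the generic plane misses $X\cap V(\Phi)$, which has codimension three. So neither $z$ nor $\varphi$ vanishes at a point of $\Gamma$, and therefore $J:\varphi z^k\subset I_\Gamma$. By Corollary~\ref{conseq}(i), the Artinian ring $Q/(I_\Gamma,z)$ is zero in degree $a=t-c$. The least degree in which it vanishes is $r=\operatorname{reg}(I_\Gamma)$, so $r\le t-c$.

Thus a gap of value less than $s_X$ forces $r\le s_X-3$, and the statement on connectedness follows from Lemma~\ref{gaps}. The last sentence holds because $r\ge s_\Gamma$ and $\deg X\le\binom{r+1}2$.
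\end{proof}

\begin{remark}
The inequality $t\le s_X-2$ shows that a violation of connectedness could occur only in degrees in which $I_X$ is zero. For curves, this is the range in which Proposition~\ref{pencil} is needed. That proposition uses the fact that the planes through a line of $\PP^3$ form a pencil, so that one derivation $\nabla$ accounts for all of them.
\end{remark}

The next example shows that primality alone does not imply connectedness when there are many variables.

\begin{example}\label{counter}
Let $I$ be generated by the $2\times2$ minors of the matrix
\[
\begin{pmatrix}
\Phi&r_1&\cdots&r_{32}\\
\Psi&u_1&\cdots&u_{32}
\end{pmatrix},
\qquad \deg\Phi=1,\quad\deg\Psi=4,\quad\deg r_i=3,\quad\deg u_i=6 .
\]
We take an entry of degree $m$ to be the sum of the $m$-th powers of three variables, using different variables for different entries. The entries define a flat morphism $\mathbb A^{198}\to\mathbb A^{66}$ with geometrically integral fibers. Since the generic determinantal ideal is prime, so is $I$. It has height $32$, and it is generated by the forms $\Phi u_i-\Psi r_i$ of degree $7$ together with forms of degree $9$.

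On the generic plane the $198$ variables become independent generic linear forms. Let $\varphi,\eta\in Q$ be the restrictions of $\Phi,\Psi$. They define a scheme of length $4$ disjoint from the line $z=0$, so $[(\varphi,\eta)]_7$ has dimension $36-4=32$. Powers of linear forms span the forms of each degree. Hence the restrictions of $\Phi u_i-\Psi r_i$ are $32$ independent generic members of an irreducible family that spans $[(\varphi,\eta)]_7$, and so they form a basis of this space.

It follows that the restriction of $\fa$ to the generic plane is zero in degrees less than $7$ and agrees with $(\varphi,\eta)$ in degrees $7$ and $8$. At level $\alpha=(5,0,\dots,0)$ we therefore have
\[
\bigl(h_\alpha(0),h_\alpha(1),h_\alpha(2),h_\alpha(3)\bigr)=(1,2,1,1).
\]
Thus $s_\alpha=2$, $\mu_1(\alpha)=1$ and $\mu_0(\alpha)\ge4$. The invariants of $I$ are not connected.
\end{example}

\section{Open questions}

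We end with the problems left open by Section~\ref{sec:higher}.

\medskip
\noindent\textbf{Questions in codimension two.} Theorem~\ref{main} settles the case of curves, and Theorem~\ref{codim2} settles every dimension unless $s_X\ge\operatorname{reg}(I_\Gamma)+3$.

\begin{question}
Are the invariants of every integral variety of codimension two connected?
\end{question}

The first open case is that of surfaces in $\PP^4$. Our proof for curves does not use the codimension, whereas Example~\ref{counter} shows that a proof in all dimensions would have to use it.

\medskip
\noindent\textbf{Questions in higher codimension.} We made no attempt to minimize the number of variables in Example~\ref{counter}. By Theorem~\ref{component} and Lemma~\ref{gaps}, four variables do not suffice.

\begin{question}
What is the least number of variables in which a homogeneous prime ideal of height at least two can have invariants that are not connected? In particular, does this happen for an integral curve in $\PP^4$?
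\end{question}

\end{document}
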